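\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Inverse random potential scattering]{Inverse random potential scattering for elastic waves: the optimal range of orders}
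\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the scattering of elastic plane waves in $\R^d$, $d\ge2$, by a microlocally isotropic Gaussian potential of order $-m$. For $d=3$ and $14/5<m\le3$, Li, Li and Wang recovered the microlocal strength of the potential from the frequency-averaged backscattering of one realization. We prove their reconstruction formula in every dimension for all $m>d-3$. It holds with a rate, for all non-forward directions and all pairs of wave types, on a single event of probability one. For $m>d-2$ the equation is solved in the sense of distributions, and for $d-3<m\le d-2$ it is renormalized by an explicit counterterm. The range is optimal: for $m\le d-3$, the formula for general directions is incompatible with conservation of energy, however the potential is renormalized. The proof combines a diagrammatic estimate of every Born term with an elimination of high spatial frequencies along rapidly growing scales.
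\end{abstract}

\maketitle

\section{Introduction}

A medium with a fine and irregular structure is commonly modeled as a sample of a random field. The natural unknowns of an inverse scattering problem are then statistical parameters, such as the local intensity of the fluctuations. In seismology and in the testing of materials only one sample of the medium is available, so these parameters must be read from the waves scattered by that sample. For the singly scattered wave, an average over frequencies can replace the average over samples. The main difficulty is to decide when multiple scattering leaves this average unchanged.

Lassas, P\"aiv\"arinta and Saksman \cite{LPS} solved a problem of this kind for the two-dimensional Schr\"odinger equation with point sources and near-field data. The elastic counterpart is in \cite{LLW22}. Plane waves and far-field data were first treated by Caro, Helin and Lassas \cite{CHL}. For a potential of order $-m$ in $\R^d$ (see Assumption \ref{as:rho}), they analyzed the first Born term when $m>d-1$ and the full problem when $d=m=3$. A model that also contains a random source is studied in \cite{LLM}. The work closest to ours is that of Li, Li and Wang \cite{LLW}, who proved the backscattering formula for elastic waves when $d=3$ and $14/5<m\le3$, and left the case $d=2$ open. More recently, Wang, Xu and Zhao \cite{WXZ} obtained a stability estimate for the three-dimensional Schr\"odinger equation with $14/5<m<4$. Polyharmonic equations are treated in \cite{LLWY}, where the lack of two-dimensional far-field results for second order equations is again pointed out. As far as we know, the existing far-field results for the full second order problem are confined to $d=3$ and to subintervals of $2<m<4$.

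In this paper we determine the range of $m$ in all dimensions $d\ge2$. Consider the elastic wave equation
\begin{equation}\label{a1}
\mu\Delta\bu+(\lambda+\mu)\nabla\nabla\cdot\bu+\omega^2\bu-\rho\bu=0\quad{\rm in}~\R^d,
\end{equation}
with frequency $\omega>0$ and Lam\'e constants $\mu>0$, $\lambda+2\mu>0$. The potential belongs to the class used in \cite{LPS,CHL,LLW}, but its order is not restricted.

\begin{assumption}\label{as:rho}
The potential $\rho$ is a real centered generalized Gaussian field, supported in the closure of a bounded domain $D\subset\R^d$. Its covariance operator $\mathcal C_\rho$ is a classical pseudo-differential operator of order $-m$, $m\in\R$, with principal symbol $\phi(x)|\xi|^{-m}$. The function $\phi\in C_0^\infty(D)$, $\phi\ge0$, is called the microlocal strength.
\end{assumption}

The letters $\alpha,\beta\in\{{\rm p},{\rm s}\}$ label compressional and shear waves. Put
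\[
c_{\rm p}=(\lambda+2\mu)^{-\frac12},\quad c_{\rm s}=\mu^{-\frac12},\quad\kappa_\alpha=c_\alpha\omega,\quad
\Pi_{\rm p}(\xi)=\frac{\xi\xi^\top}{|\xi|^2},\quad\Pi_{\rm s}(\xi)=I-\Pi_{\rm p}(\xi).
\]
The total field is $\bu=\bu^{inc}+\bu^{sc}$, where
\begin{equation}\label{a2}
\bu^{inc}(x)=\ba\,e^{\ii\kappa_\beta\theta\cdot x},\qquad\theta,\ba\in\Sd,\quad\Pi_\beta(\theta)\ba=\ba .
\end{equation}
The parts $\bu^{sc}_{\rm p}=-\kappa_{\rm p}^{-2}\nabla\nabla\cdot\bu^{sc}$ and $\bu^{sc}_{\rm s}=\bu^{sc}-\bu^{sc}_{\rm p}$ obey the Kupradze--Sommerfeld condition
\begin{equation}\label{a3}
\lim_{|x|\to\infty}|x|^{\frac{d-1}2}\big(\partial_{|x|}\bu^{sc}_\alpha-\ii\kappa_\alpha\bu^{sc}_\alpha\big)=0,
\end{equation}
uniformly in $\hat x=x/|x|$. The far-field patterns are defined by
\[
\bu^{sc}_\alpha(x)=|x|^{-\frac{d-1}2}e^{\ii\kappa_\alpha|x|}\big(\bu_\alpha^\infty(\hat x,\omega,\theta)+O(|x|^{-1})\big).
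\]

For rough potentials, \eqref{a1} has to be interpreted. Fix a real radial $\varphi\in C_0^\infty(B_1)$ with integral one, and fix $R$ with $\overline D\subset B_{R-1}$. Write $\hat f(\xi)=\int f(x)e^{-\ii x\cdot\xi}dx$. For $0<\ve\le1$ let $\rho_\ve=\rho*\ve^{-d}\varphi(\cdot/\ve)$ and $V_\ve=\rho_\ve+C_\ve\phi$, where
\begin{equation}\label{a4}
C_\ve=\begin{cases}0,&m>d-2,\\[1mm]
\displaystyle\frac{c_{\rm p}^2+(d-1)c_{\rm s}^2}{d(2\pi)^d}\int_{|p|>1}\frac{\hat\varphi(\ve p)^2}{|p|^{m+2}}\,dp,&d-3<m\le d-2.
\end{cases}
\end{equation}
Theorem \ref{thm:direct} shows that, for large $\omega$, the solutions with potential $V_\ve$ converge as $\ve\to0$. We denote the limit by $\bu$. If $m>d-2$, it is the unique distributional solution of \eqref{a1}--\eqref{a3}, which is the object studied in \cite{LLW}. If $m\le d-2$, the mean of the second Born term diverges without the counterterm, and $\bu$ is the renormalized solution. Such counterterms are familiar from the continuous Anderson Hamiltonian \cite{AC,La}.

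To state the results, we set
\[
\zeta=c_\beta\theta-c_\alpha\hat x,\qquad
b_\alpha=\frac{e^{-\ii\pi(d-3)/4}c_\alpha^{(d+1)/2}}{2(2\pi)^{(d-1)/2}},\qquad
\delta=\min\Big\{1,\frac{m-d+3}2\Big\},
\]
and define the data
\[
\mathcal M_Q(\hat x,\theta,\tau)=\frac1Q\int_Q^{2Q}\omega^{m+3-d}\,\bu_\alpha^\infty(\hat x,\omega,\theta)\cdot\overline{\bu_\alpha^\infty(\hat x,\omega+\tau,\theta)}\,d\omega .
\]

\begin{theorem}\label{thm1}
Let $d\ge2$ and let $\rho$ satisfy Assumption \ref{as:rho} with $m>d-3$. Almost surely, for every $\vs>0$,
\begin{align}
\bu_\alpha^\infty(\hat x,\omega,\theta)&=-b_\alpha\omega^{\frac{d-3}2}\Big[\hat\rho(-\omega\zeta)\,\Pi_\alpha(\hat x)\ba+O\big(\omega^{-\frac m2-\delta+\vs}\big)\Big],\label{a5}\\
\mathcal M_Q(\hat x,\theta,\tau)&=|b_\alpha|^2\,|\Pi_\alpha(\hat x)\ba|^2\,|\zeta|^{-m}\,\hat\phi(\tau\zeta)+O\big(Q^{-\min\{\delta,\frac12\}+\vs}\big)\label{a6}
\end{align}
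as $\omega,Q\to\infty$, uniformly over all $\alpha,\beta,\hat x,\theta,\ba,\tau$ with $|\zeta|\ge\vs$ and $0\le\tau\le1/\vs$. The implied constants are random. In particular, for $\alpha=\beta$ and simultaneously for all $\theta\in\Sd$ and $\tau\ge0$,
\begin{equation}\label{a7}
\lim_{Q\to\infty}\mathcal M_Q(-\theta,\theta,\tau)=\frac{c_\alpha^{d+1-m}}{2^{m+2}(2\pi)^{d-1}}\,\hat\phi(2c_\alpha\tau\theta).
\end{equation}
Moreover, for either wave type $\alpha=\beta$, the strength $\phi$ is determined by \eqref{a7} on any nonempty open set of $(\tau,\theta)$. It is also determined by the limit in \eqref{a6} for one incident direction and any nonempty open set of $(\tau,\hat x)$. If $\phi\not\equiv0$, the backscattered far-field pattern in one direction determines $m$.
\end{theorem}

For $d=3$, formula \eqref{a7} is that of \cite[Theorem 1.1]{LLW}. Its range grows from $(14/5,3]$ to $(1,\infty)$ for the same equation, and to $(0,\infty)$ once renormalization is allowed. For $d=2$ the ranges are $(0,\infty)$ and $(-1,\infty)$, and the latter includes white noise. When $\mu=-\lambda=1$ the system decouples, so the theorem also covers the Schr\"odinger equation.

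Formula \eqref{a6} predicts that the cross section for scattering through large angles has size $\omega^{d-3-m}$. A scatterer of fixed size cannot have an arbitrarily large cross section on average over frequencies. This leads to the following converse, in which the counterterms are arbitrary.

\begin{theorem}\label{thm2}
Let $m\le d-3$ and $0\le\phi\in C_0^\infty(D)$, $\phi\not\equiv0$, and fix $\alpha,\beta,\theta,\ba$. Suppose that, for almost all $(\hat x,\omega)$ with $\omega$ large, $\bu_\alpha^\infty(\hat x,\omega,\theta)$ is the limit of the far-field patterns of some sequence of bounded real potentials supported in $B_R$.
\begin{itemize}
\item[(i)] If $m<d-3$, then $\liminf_{Q\to\infty}\mathcal M_Q(\hat x,\theta,0)=0$ for almost every $\hat x$. Hence, for almost every $\hat x$, $\mathcal M_Q(\hat x,\theta,0)$ does not converge to the main term of \eqref{a6}.
\item[(ii)] There is $C_*=C_*(d,\lambda,\mu)$ such that, if $m=d-3$ and $\int\phi>C_*R^{d-1}$, this convergence fails on a set of $\hat x$ of positive measure.
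\end{itemize}
\end{theorem}

Thus Theorem \ref{thm1} extends to no $m\le d-3$. In particular, white noise is exactly the threshold in three dimensions. Theorem \ref{thm2} concerns sets of directions of positive measure, and makes no claim about the single direction $\hat x=-\theta$.

We outline the proof of Theorem \ref{thm1}. In \cite{CHL,LLW} the Born terms beyond the second are bounded through Sobolev norms of the sample, and this produces the condition $m>14/5$. Here all the terms are estimated probabilistically. Up to an arbitrarily small power of $\omega$, the $n$th term gains the factor $\omega^{-(n-1)\delta}$ over the first (Lemma \ref{lem:moment}). We split each Wick integral into cubes whose side is comparable to the wave number. Inside a cube we integrate one propagator per pair and bound the others by their suprema, a device from the kinetic theory of random Schr\"odinger operators \cite{EY}. The sum over cubes converges by power counting in the manner of Weinberg \cite{W} and Hepp \cite{He}. To pass from finitely many Born terms to the solution, we eliminate high spatial frequencies scale by scale, in the spirit of Kupiainen's renormalization group \cite{K}. Our scales grow so fast that crude polynomial bounds suffice at each step. The first Born term is handled by ergodicity, as in \cite{CHL,LLW}. Theorem \ref{thm2} rests on an elastic version of the potential-independent bounds for averaged cross sections of Amrein and Pearson \cite{AP} and Enss and Simon \cite{ES}.

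Section 2 constructs the solution and its Born expansion. Section 3 proves Theorems \ref{thm1} and \ref{thm2}, and Section 4 lists what remains open. The diagram estimate is proved in the appendix.

\section{The direct scattering problem}

Throughout this section $m>d-3$. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and often use Peetre's inequality $\jb{\xi+\eta}^t\lesssim\jb\xi^t\jb\eta^{|t|}$. The letter $N$ denotes an arbitrarily large exponent. Constants implied by $\lesssim$ do not depend on $\ve$, on frequencies and momenta, or on the scales introduced below. We use Wick's formula and Gaussian hypercontractivity \cite[Theorems 1.28 and 5.10]{J}. The latter states that
\begin{equation}\label{b0}
(\E|X|^r)^{1/r}\le C_{n,r}(\E|X|^2)^{1/2},\qquad 2\le r<\infty,
\end{equation}
if $X$ is an $L^2$ limit of polynomials of degree at most $n$ in jointly Gaussian variables.

The covariance enters only through the next lemma.

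\begin{lemma}\label{lem:cov}
The function $K(p,p')=\E[\hat\rho(p)\hat\rho(p')]$ satisfies
\begin{align}
|K(p,q-p)|&\lesssim\jb p^{-m}\jb q^{-N},\label{b1}\\
\big|K(p,q-p)-\hat\phi(q)|p|^{-m}\big|&\lesssim|p|^{-m-1}\jb q^{-N},\qquad|p|\ge1.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
The kernel of $\mathcal C_\rho$ is supported in $\overline D\times\overline D$. Hence the symbol $s_\rho(x,\xi)=e^{-\ii x\cdot\xi}\mathcal C_\rho(e^{\ii\xi\cdot(\cdot)})(x)$ has order $-m$ and vanishes for $x\notin\overline D$. For $|\xi|\ge1$ it differs from $\phi(x)|\xi|^{-m}$ by a symbol of order $-m-1$. Since $K(p,q-p)=\int s_\rho(x,-p)e^{-\ii q\cdot x}dx$, integration by parts gives both bounds.
\end{proof}

Let $L=-\mu\Delta-(\lambda+\mu)\nabla\nabla\cdot$, with symbol $L(\xi)=\sum_\alpha c_\alpha^{-2}|\xi|^2\Pi_\alpha(\xi)$. The outgoing Green tensor $\bG$ of $L-\omega^2$ has the Fourier transform
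\begin{equation}\label{b3}
\hat\bG(\xi)=\sum_\alpha\frac{c_\alpha^2\,\Pi_\alpha(\xi)}{|\xi|^2-\kappa_\alpha^2-\ii0}.
\end{equation}
We recall two standard facts. If $\bF$ is a compactly supported distribution, then $\bu^{sc}=-\bG*\bF$ is the only radiating solution of $(L-\omega^2)\bu^{sc}=-\bF$. Its far-field patterns are
\begin{equation}\label{b4}
\bu_\alpha^\infty(\hat x)=-b_\alpha\,\omega^{\frac{d-3}2}\,\Pi_\alpha(\hat x)\hat\bF(\kappa_\alpha\hat x).
\end{equation}
Fix $\chi\in C_0^\infty(\R^d)$ with $\chi=1$ on $B_{2R}$. Put $h=(2\pi)^{-d}\hat\chi$ and $g=\widehat{\chi\bG}=h*\hat\bG$.

\begin{lemma}\label{lem:green}
For $\omega\ge1$ and $l=0,1$,
\begin{align*}
|\partial_\omega^lg(\xi)|&\lesssim(\omega+|\xi|)^{-2}\Big(1+\sum_\alpha\frac{\omega}{\jb{|\xi|-\kappa_\alpha}}\Big),\\
\big|\partial_\omega^l\big(g(\xi)-L(\xi)^{-1}\big)\big|&\lesssim\omega|\xi|^{-3}\qquad\text{if }|\xi|\ge4\max\{\omega,\kappa_{\rm p},\kappa_{\rm s}\}.
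\end{align*}
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(\frac12,\frac32)$ equal to one near $1$, and split the $\alpha$th term of \eqref{b3} with the cutoff $\psi(|\xi|/\kappa_\alpha)$. Write $\kappa=\kappa_\alpha$. The singular piece contributes to $g(\xi)$ the integral
\[
\int_\R\frac{f(\kappa+t,\kappa)}{t-\ii0}\,dt,\qquad
f(r,\kappa)=\frac{c_\alpha^2\psi(r/\kappa)}{r+\kappa}\int_{\Sd}h(\xi-r\vartheta)\Pi_\alpha(\vartheta)r^{d-1}d\vartheta .
\]
Since $h$ is a Schwartz function, $f$ and its derivatives in $(r,\kappa)$ are $O(\omega^{-1}\jb{|\xi|-r}^{-N})$. They vanish unless $\kappa/2<r<3\kappa/2$. The integral is bounded by a constant times
\[
\sup_{|t|\le1}(|f|+|\partial_rf|)(\kappa+t,\kappa)+\int_{|t|>1}\frac{|f(\kappa+t,\kappa)|}{|t|}\,dt\lesssim\frac1{\omega\jb{|\xi|-\kappa}},
\]
and it is $O(|\xi|^{-N})$ for $|\xi|\ge4\kappa$. Differentiation in $\omega$ replaces $f$ by $c_\alpha(\partial_r+\partial_\kappa)f$, so the same bounds hold for $l=1$.

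The sum $g^{reg}$ of the remaining pieces of \eqref{b3} satisfies $|g^{reg}(\eta)|\lesssim(\omega+|\eta|)^{-2}$ and $|\partial_\omega g^{reg}(\eta)|\lesssim\omega(\omega+|\eta|)^{-4}$. Convolution with $h$ preserves these bounds. Finally, let $|\xi|\ge4\max\{\omega,\kappa_{\rm p},\kappa_{\rm s}\}$. For $|\eta-\xi|\le|\xi|/2$ we have
\[
|g^{reg}(\eta)-L(\xi)^{-1}|\lesssim\omega^2|\xi|^{-4}+|\eta-\xi||\xi|^{-3}.
\]
As $\int h=1$ and $h$ decays rapidly, this gives $|h*g^{reg}(\xi)-L(\xi)^{-1}|\lesssim\omega|\xi|^{-3}$.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{thm:direct}
Let $\rho$ satisfy Assumption \ref{as:rho} with $m>d-3$. Almost surely, the following hold for all sufficiently large $\omega$ and all incident waves \eqref{a2}.
\begin{itemize}
\item[(i)] For every $\ve\in(0,1]$, the problem \eqref{a1}--\eqref{a3} with $V_\ve$ in place of $\rho$ has a unique solution $\bu_\ve\in L^2_{\rm loc}$. As $\ve\to0$, $V_\ve\bu_\ve$ converges in a Sobolev space of negative order to a compactly supported distribution $\bF$. Consequently $\bu_\ve\to\bu:=\bu^{inc}-\bG*\bF$ in the sense of distributions, and the far-field patterns converge to those of $\bu$.
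\item[(ii)] If $m>d-2$ and $s\in(\max\{0,\frac{d-m}2\},1)$ is fixed, then $\bu$ is the unique solution of \eqref{a1}--\eqref{a3} in $H^s_{\rm loc}$.
\end{itemize}
\end{theorem}

The proof is given at the end of the section. Let $M\ge2$ be an integer and $\omega\in[M,M+1]$. Define the scales
\[
\Lambda_0=8(1+c_{\rm p}+c_{\rm s})M,\qquad\Lambda_{j+1}=\Lambda_j^{1+\nu},\qquad\nu=\delta/4 .
\]
Let $\cG_j$ be the Fourier multiplier with symbol $g_j$, where $g_0=g$ and $g_j=g\,\mathbf 1_{\{|\xi|>\Lambda_j\}}$ for $j\ge1$. With $k=\Lambda_j$ and $l=0,1$, Lemma \ref{lem:green} gives
\begin{align}
|\partial_\omega^lg_j(\xi)|&\lesssim k^{-2}\jb{\xi/k}^{-2}W(\xi),\qquad W(\xi):=1+\sum_\alpha\frac k{\jb{|\xi|-\kappa_\alpha}}\le3k,\label{b5}\\
\big|\partial_\omega^l\big(g_j(\xi)-L(\xi)^{-1}\big)\big|&\lesssim k|\xi|^{-3},\qquad|\xi|>k.\label{b6}
\end{align}

Let $S$ be a bounded operator on $L^2(\R^d;\mathbb C^d)$ with $S=\mathbf 1_{B_R}S\mathbf 1_{B_R}$. Its Fourier kernel is the matrix defined by
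\[
S(\xi,\eta)\ba=\int e^{-\ii\xi\cdot x}S\big(\ba e^{\ii\eta\cdot(\cdot)}\big)(x)\,dx,\qquad\ba\in\mathbb C^d.
\]
It satisfies $|S(\xi,\eta)|\le|B_R|\,\|S\|$ and $\widehat{S\bff}(\xi)=(2\pi)^{-d}\int S(\xi,\eta)\hat\bff(\eta)d\eta$. We put
\[
|S|_j=\sup_{|\xi|,|\eta|\le\Lambda_j}|S(\xi,\eta)| .
\]
Whenever the inverse exists, $T^j=V_\ve(\cI+\cG_jV_\ve)^{-1}$ is such an operator. Define the Born sequence
\begin{equation}\label{b7}
T_n^j=\sum_{l\ge1}\ \sum_{\substack{i_1+\dots+i_l=n\\ i_1,\dots,i_l\in\{1,2\}}}(-1)^{l-1}V^{(i_l)}\cG_j\cdots\cG_jV^{(i_1)},\qquad V^{(1)}=\rho_\ve,\quad V^{(2)}=C_\ve\phi .
\end{equation}
Thus $T_n^j$ is the coefficient of $t^n$ in $T^j$ when $V_\ve$ is replaced by $t\rho_\ve+t^2C_\ve\phi$. The central estimate is the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:moment}
For every $n\ge1$ and $\vs>0$ there is $\iota>0$ with the following property. Let $\mathsf D$ be any of $1$, $\partial_\omega$, $\ve^{1-\iota}\partial_\ve$, $\ve^{1-\iota}\partial_\ve\partial_\omega$, and let $k=\Lambda_j$. Then, for all $\xi,\eta\in\R^d$,
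\begin{equation}\label{b8}
\big(\E|\mathsf DT_n^j(\xi,\eta)|^2\big)^{1/2}\lesssim k^{-\frac m2-(n-1)\delta+\vs}\,\Theta^{1+|m|}H^{2n+|m|},
\end{equation}
where $\Theta=1+k/\jb{\xi-\eta}$ and $H=1+(|\xi|+|\eta|)/k$.
\end{lemma}

We now fix
\[
A=2d+2|m|+4,\qquad B=(5A+1)/\nu,\qquad n_0\in\mathbb N\ \text{ with }\ n_0\delta/2\ge B+7A .
\]

\begin{lemma}\label{lem:as}
Let $\vs>0$. Almost surely, for all sufficiently large $M$ and all $\omega\in[M,M+1]$, $\ve\in(0,1]$, $j\ge0$ and $n\le n_0$,
\begin{align}
|T_n^j|_{j+1}&\le\Lambda_j^{A-n\delta/2},\label{b9}\\
|T_n^0(\xi,\eta)|&\le M^{-\frac m2-(n-1)\delta+\vs}\qquad\text{if }|\xi|,|\eta|\le\Lambda_0,\ |\xi-\eta|\ge\vs M.\label{b10}
\end{align}
Moreover, $T_n^j$ is Cauchy for $|\cdot|_{j+1}$ as $\ve\to0$.
\end{lemma}

\begin{proof}
For a bounded set $U\subset\R^{2d}$ let
\[
Y(U)=\sup\big|T_n^j(\xi,\eta)|_{\ve=1}\big|+\int_0^1\sup|\partial_\ve T_n^j(\xi,\eta)|\,d\ve,
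\]
with suprema over $(\xi,\eta)\in U$ and $\omega\in[M,M+1]$. Then $Y(U)$ bounds the kernel on $U$ for all $\ve$ and $\omega$, and its finiteness implies uniform convergence as $\ve\to0$.

The identity $T_n^j=\chi T_n^j\chi$ reads
\[
T_n^j(\xi,\eta)=\iint h(\xi-\xi')\,T_n^j(\xi',\eta')\,h(\eta'-\eta)\,d\xi'd\eta'.
\]
It bounds the supremum over a unit ball by an average with a rapidly decreasing weight. We also have $\sup_\omega|f|\le\int_M^{M+1}(|f|+|\partial_\omega f|)d\omega$. Under a shift of $(\xi,\eta)$, the weights $\Theta$ and $H$ grow at most linearly in the shift, uniformly in $k$. Suppose that $U$ is covered by $P$ unit balls centered in $U$. By \eqref{b0}, Minkowski's inequality and $\int_0^1\ve^{\iota-1}d\ve<\infty$, the norm $(\E Y(U)^r)^{1/r}$ is then at most $C_rP^{1/r}$ times the supremum over $U$ of the right-hand side of \eqref{b8}.

For $U=\{|\xi|,|\eta|\le\Lambda_{j+1}\}$ we have $P\lesssim k^{4d}$, $\Theta\le2k$ and $H\le3k^{\delta/4}$. Taking $r=2$ and the loss $\vs=1$ in \eqref{b8} gives $(\E Y(U)^2)^{1/2}\lesssim k^{A-1-n\delta/2}$. So $Y(U)>k^{A-n\delta/2}$ has probability $O(\Lambda_j^{-2})$, which is summable over $j$ and $M$.

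For the set in \eqref{b10} we have $P\lesssim M^{2d}$ and $\Theta,H\lesssim1$. We use \eqref{b8} with the loss $\vs/2$. Then $Y(U)$ exceeds the bound in \eqref{b10} with probability $O(M^{2d-r\vs/2})$, which is summable for large $r$. The Borel--Cantelli lemma completes the proof.
\end{proof}

The passage from the Born sequence to the operators $T^j$ is deterministic.

\begin{lemma}\label{lem:descent}
Almost surely, for all sufficiently large $M$ and all $\omega\in[M,M+1]$, $\ve\in(0,1]$ and $j\ge0$, the operator $\cI+\cG_jV_\ve$ is invertible on $L^2$, and
\begin{equation}\label{b11}
|T^j-S^j|_{j+1}\le\Lambda_j^{-B},\qquad S^j:=\sum_{n=1}^{n_0}T_n^j .
\end{equation}
Moreover, $T^j$ is Cauchy for $|\cdot|_{j+1}$ as $\ve\to0$.
\end{lemma}

\begin{proof}
We take $M$ so large that Lemma \ref{lem:as} applies. All further largeness conditions on $M$ will be deterministic and independent of $j$ and $\ve$. The symbol of $\cP_j=\cG_j-\cG_{j+1}$ is supported in $|\xi|\le\Lambda_{j+1}$ and has $L^1$ norm at most $\Lambda_j^A$. Hence
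\begin{equation}\label{b12}
|S\cP_jS'|_{j+1}\le\Lambda_j^A|S|_{j+1}|S'|_{j+1}.
\end{equation}

Fix $\ve$. We argue by downward induction on $j$. For $j\ge1$ we have $\|\cG_j\|\lesssim\Lambda_j^{-2}$, so the Neumann series for $T^j$ converges when $j$ is large. Expand it in words in $V^{(1)}$ and $V^{(2)}$. A word that does not occur in $S^j$ contains at least $(n_0-1)/2$ factors $\cG_j$. Thus $\|T^j-S^j\|\le C(\ve,\rho)\Lambda_j^{1-n_0}$. Since $n_0-1>B$, \eqref{b11} holds for all large $j$.

Assume the assertion for $j+1$, and write $\Lambda=\Lambda_j$. We have
\begin{equation}\label{b13}
\cI+\cG_jV_\ve=(\cI+\cP_jT^{j+1})(\cI+\cG_{j+1}V_\ve).
\end{equation}
If the first factor on the right is invertible, it follows that
\begin{equation}\label{b14}
T^j(\cI+\cP_jT^{j+1})=T^{j+1},\qquad(\cI+\cP_jT^{j+1})^{-1}=\cI-\cP_jT^j .
\end{equation}
These identities certainly hold for the potential $t\rho_\ve+t^2C_\ve\phi$ with $t$ small. Comparing powers of $t$ gives $T_n^{j+1}=T_n^j+\sum_{a+b=n}T_a^j\cP_jT_b^{j+1}$. Therefore
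\[
E:=T^{j+1}-S^j(\cI+\cP_jT^{j+1})=(\cI-S^j\cP_j)(T^{j+1}-S^{j+1})-\sum_{\substack{a,b\le n_0\\a+b>n_0}}T_a^j\cP_jT_b^{j+1}.
\]
By \eqref{b9} we have $|S^j|_{j+1}\le n_0\Lambda^A$ and $|T_b^{j+1}|_{j+1}\le\Lambda^{2A-b\delta/2}$. The induction hypothesis and \eqref{b12} then give
\[
|E|_{j+1}\lesssim\Lambda^{2A-(1+\nu)B}+\Lambda^{4A-n_0\delta/2}\lesssim\Lambda^{-B-3A}.
\]
In particular $\Lambda^A|E|_{j+1}\le1/2$ for large $M$.

Suppose that $(\cI+\cP_jT^{j+1})\bff=0$ with $\bff\in L^2$. Then $\hat\bff$ is supported in $|\xi|\le\Lambda_{j+1}$. Applying $\cI-\cP_jS^j$ gives $\bff=-\cP_jE\bff$. Hence $\|\hat\bff\|_{L^1}\le\frac12\|\hat\bff\|_{L^1}$, and $\bff=0$. Since $\cP_j\mathbf 1_{B_R}$ is a Hilbert--Schmidt operator, $\cI+\cP_jT^{j+1}$ is invertible by the Fredholm alternative. So $T^j$ exists by \eqref{b13}, and \eqref{b14} yields
\[
T^j-S^j=E(\cI-\cP_jT^j)=E-E\cP_jS^j-E\cP_j(T^j-S^j).
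\]
The quantity $|T^j-S^j|_{j+1}$ is finite, so the last term can be absorbed. We obtain
\[
|T^j-S^j|_{j+1}\le2(1+n_0\Lambda^{2A})|E|_{j+1}\lesssim\Lambda^{-B-A}.
\]
This is at most $\Lambda^{-B}$ for large $M$, which closes the induction. It also shows that, for large $M$,
\begin{equation}\label{b15}
1+\Lambda_j^A|T^j|_{j+1}\le\Lambda_j^{5A/2}.
\end{equation}

For the last assertion we display the dependence on $\ve$ and put $o_j=\limsup_{\ve,\ve'\to0}|T^j_\ve-T^j_{\ve'}|_{j+1}$. By \eqref{b11} and Lemma \ref{lem:as}, $o_j\le2\Lambda_j^{-B}$. From \eqref{b14} we get
\[
T^j_\ve-T^j_{\ve'}=(\cI-T^j_\ve\cP_j)(T^{j+1}_\ve-T^{j+1}_{\ve'})(\cI-\cP_jT^j_{\ve'}),
\]
so $o_j\le\Lambda_j^{5A}o_{j+1}$ by \eqref{b15}. Since $\prod_{i<J}\Lambda_i\le\Lambda_J^{1/\nu}$, it follows that $o_j\le2\Lambda_J^{5A/\nu-B}$ for every $J>j$. Letting $J\to\infty$ gives $o_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
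(i) If $\bff$ is supported in $B_R$, then $\bG*\bff=\cG_0\bff$ in $B_R$. The scattering problem for $V_\ve$ is therefore equivalent to the Lippmann--Schwinger equation
\begin{equation}\label{b16}
(\cI+V_\ve\cG_0)\bF_\ve=V_\ve\bu^{inc},\qquad\bu_\ve=\bu^{inc}-\bG*\bF_\ve,
\end{equation}
where $\bF_\ve=V_\ve\bu_\ve$. The operator $\cI+V_\ve\cG_0$ is invertible because $\cI+\cG_0V_\ve$ is. The unique solution is $\bF_\ve=T^0\bu^{inc}$, that is,
\begin{equation}\label{b17}
\hat\bF_\ve(\xi)=T^0(\xi,\kappa_\beta\theta)\ba .
\end{equation}
Given $\xi$, let $J\ge0$ be the least integer with $|\xi|\le\Lambda_{J+1}$. By \eqref{b14},
\[
T^0=T^J(\cI-\cP_{J-1}T^{J-1})\cdots(\cI-\cP_0T^0).
\]
Expand the product and evaluate the kernel at $(\xi,\kappa_\beta\theta)$. Each kernel $T^j$ then occurs only with arguments of length at most $\Lambda_{j+1}$. By Lemma \ref{lem:descent}, $\hat\bF_\ve(\xi)$ converges. By \eqref{b15},
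\[
|\hat\bF_\ve(\xi)|\le\prod_{j\le J}\Lambda_j^{5A/2}\le(\Lambda_0+|\xi|)^{5A/\nu}.
\]
Dominated convergence and \eqref{b4} prove (i).

(ii) Let $P_i$, $i\ge0$, be Littlewood--Paley projections, and put $[f]_s=\sum_i2^{-is}\|P_if\|_{L^\infty}$. Choose $s'\in(\max\{0,\frac{d-m}2\},s)$. By \eqref{b1} and the compact support of $\rho$, we have $\E|P_i\rho(x)|^2\lesssim2^{2is'}\jb x^{-N}$. Then \eqref{b0} and Bernstein's inequality give $\E\|P_i\rho\|_{L^\infty}\lesssim2^{i(s'+d/r)}$ for all $r\ge2$. Hence $[\rho]_s<\infty$ almost surely, and $[\rho-\rho_\ve]_s\to0$ by dominated convergence.

The bound $\|v(\cdot+y)-v\|_{L^2}\lesssim|y|^s\|v\|_{H^s}$ implies
\[
\|P_i(vw)\|_{L^1}\lesssim2^{-is}\big(\|v\|_{H^s}\|w\|_{L^2}+\|v\|_{L^2}\|w\|_{H^s}\big).
\]
Equip $H^{\pm s}$ with the norms $\|(\omega+|\xi|)^{\pm s}\hat v\|_{L^2}$. By duality, multiplication by $f$ maps $H^s$ to $H^{-s}$ with norm $O([f]_s\omega^{-s})$. By Lemma \ref{lem:green}, $\cG_0$ maps $H^{-s}$ to $H^s$ with norm $O(\omega^{2s-1})$. Thus $\rho\cG_0$ has norm $O([\rho]_s\omega^{s-1})$ on $H^{-s}$, and $\rho_\ve\cG_0\to\rho\cG_0$ in norm. For large $\omega$, equation \eqref{b16} with $\rho$ in place of $V_\ve=\rho_\ve$ has a unique solution in $H^{-s}$, and it is the limit of $\bF_\ve$. As before, this equation is equivalent to \eqref{a1}--\eqref{a3} in $H^s_{\rm loc}$.
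\end{proof}

\section{The inverse scattering problem}

By \eqref{b4} and \eqref{b17}, the far-field patterns are
\begin{equation}\label{c1}
\bu_\alpha^\infty(\hat x,\omega,\theta)=-b_\alpha\omega^{\frac{d-3}2}\,\Pi_\alpha(\hat x)\lim_{\ve\to0}T^0(\kappa_\alpha\hat x,\kappa_\beta\theta)\ba .
\end{equation}
The first Born term $T_1^0(\kappa_\alpha\hat x,\kappa_\beta\theta)$ tends to $\hat\rho(-\omega\zeta)I$. We study this term, then the remainder, and finally the range $m\le d-3$.

\subsection{The first order far-field patterns}

Put $X(\omega)=\hat\rho(-\omega\zeta)$ and
\[
Z(Q,\zeta,\tau)=\frac1Q\int_Q^{2Q}\omega^mX(\omega)\overline{X(\omega+\tau)}\,d\omega .
\]
We need a uniform and quantitative form of the ergodic theorem used in \cite{CHL,LLW}.

\begin{theorem}\label{thm3}
Let $m>d-3$ and $\vs>0$. Almost surely,
\[
Z(Q,\zeta,\tau)=|\zeta|^{-m}\hat\phi(\tau\zeta)+O(Q^{-\frac12+\vs})\quad\text{as }Q\to\infty,
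\]
uniformly for $\vs\le|\zeta|\le1/\vs$ and $0\le\tau\le1/\vs$.
\end{theorem}

\begin{proof}
We have
\[
\E[X(\omega)\overline{X(\omega')}]=K(-\omega\zeta,\omega'\zeta),\qquad\E[X(\omega)X(\omega')]=K(-\omega\zeta,-\omega'\zeta).
\]
By \eqref{b2}, $\E Z=|\zeta|^{-m}\hat\phi(\tau\zeta)+O(Q^{-1})$. By Wick's formula and \eqref{b1}, the covariance of the integrands at $\omega,\omega'\in[Q,2Q]$ is $O(\jb{\omega-\omega'}^{-2})$. Thus $\E|Z-\E Z|^2\lesssim Q^{-1}$, and \eqref{b0} gives
\begin{equation}\label{c2}
\mathbb P\big(|Z-\E Z|>Q^{-\frac12+\vs}\big)\lesssim Q^{-N}.
\end{equation}

By \eqref{b1}, $\rho\in H^{-d}$ almost surely. As $\rho$ has compact support, $|\hat\rho(p)|+|\nabla\hat\rho(p)|\lesssim\|\rho\|_{H^{-d}}\jb p^d$. So for $Q\in[M,M+1]$ the function $Z$ is Lipschitz in $(Q,\zeta,\tau)$ with constant $O(\|\rho\|_{H^{-d}}^2M^{C})$, where $C=2d+|m|+1$. Take a net of mesh $M^{-C-1}$ in this parameter set. It has polynomially many points in $M$. By \eqref{c2} and the Borel--Cantelli lemma, the assertion holds on the nets for all large $M$. The Lipschitz bound extends it to all parameters.
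\end{proof}

\subsection{The higher order far-field patterns}

\begin{theorem}\label{thm4}
Let $m>d-3$ and $\vs>0$. Almost surely, as $\omega\to\infty$,
\[
\hat\rho(-\omega\zeta)=O(\omega^{-\frac m2+\vs}),\qquad
\lim_{\ve\to0}T^0(\kappa_\alpha\hat x,\kappa_\beta\theta)=\hat\rho(-\omega\zeta)I+O(\omega^{-\frac m2-\delta+\vs}),
\]
uniformly over all $\alpha,\beta,\hat x,\theta$ with $|\zeta|\ge\vs$.
\end{theorem}

\begin{proof}
The pair $(\xi,\eta)=(\kappa_\alpha\hat x,\kappa_\beta\theta)$ satisfies the conditions in \eqref{b10}. The case $n=1$ gives the first bound. By \eqref{b10} and \eqref{b11},
\[
|T^0(\xi,\eta)-T_1^0(\xi,\eta)|\le\sum_{n=2}^{n_0}M^{-\frac m2-(n-1)\delta+\vs}+\Lambda_0^{-B}
\]
for all $\ve$. Since $B>|m|/2+1$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We intersect the events of Theorems \ref{thm3} and \ref{thm4} over a sequence $\vs\to0$. Formula \eqref{a5} follows from \eqref{c1} and Theorem \ref{thm4}. Insert it in the definition of $\mathcal M_Q$. Using the first bound of Theorem \ref{thm4}, $(1+\tau/\omega)^{(d-3)/2}=1+O(\omega^{-1})$ and $\delta\le1$, we get
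\[
\mathcal M_Q(\hat x,\theta,\tau)=|b_\alpha|^2|\Pi_\alpha(\hat x)\ba|^2Z(Q,\zeta,\tau)+O(Q^{-\delta+2\vs}).
\]
As $\vs$ is arbitrary, Theorem \ref{thm3} gives \eqref{a6}. If $\alpha=\beta$ and $\hat x=-\theta$, then $\zeta=2c_\alpha\theta$ and $\Pi_\alpha(\hat x)\ba=\ba$. This gives \eqref{a7}.

Since $\hat\phi$ is real analytic, it is determined by its values on any nonempty open set. The map $(\tau,\theta)\mapsto2c_\alpha\tau\theta$ is open for $\tau>0$. For fixed $\theta$, the map $(\tau,\hat x)\mapsto c_\alpha\tau(\theta-\hat x)$ is a diffeomorphism of $(0,\infty)\times(\Sd\setminus\{\theta\})$ onto a half-space, and $\Pi_\alpha(\hat x)\ba\neq0$ on an open dense set of $\hat x$. This proves both uniqueness statements for $\phi$. Finally, if $\phi\not\equiv0$, then $\hat\phi(0)>0$, and \eqref{a7} with $\tau=0$ gives
\[
m=d-3-\lim_{Q\to\infty}\frac1{\log Q}\log\Big(\frac1Q\int_Q^{2Q}|\bu_\alpha^\infty(-\theta,\omega,\theta)|^2d\omega\Big).\qedhere
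\]
\end{proof}

\subsection{The optimality of the range}

Let $V$ be a bounded real potential supported in $B_R$. By the analytic Fredholm theorem, its Lippmann--Schwinger equation is uniquely solvable for all $\omega>0$ outside a discrete set. For such $\omega$ and compactly supported $\bff\in L^2$, the function $\bv=(L+V-\omega^2-\ii0)^{-1}\bff$ is the radiating solution of $(L+V-\omega^2)\bv=\bff$. The next lemma adapts \cite{AP,ES} to elastic waves.

\begin{lemma}\label{lem:energy}
There is $C=C(d,\lambda,\mu)$, independent of $V$, such that the far-field patterns of $V$ satisfy
\[
\frac1Q\int_Q^{2Q}\int_{\Sd}|\bu_\alpha^\infty(\hat x,\omega,\theta)|^2\,d\hat x\,d\omega\le CR^{d-1},\qquad Q\ge1/R .
\]
\end{lemma}

\begin{proof}
In this proof all constants depend only on $d,\lambda,\mu$. With $\bff$ and $\bv$ as above, write $\mathcal F_\omega\bff=\bv_\alpha^\infty$. We have $\bv=\bG*\bF$ with $\bF=\bff-V\bv$. Since $V$ is real, \eqref{b3} and \eqref{b4} give
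\[
{\rm Im}\int\bv\cdot\overline{\bff}={\rm Im}\int(\bG*\bF)\cdot\overline{\bF}
=\omega\sum_{\alpha'}c_{\alpha'}^{-1}\|\bv_{\alpha'}^\infty\|_{L^2(\Sd)}^2 .
\]
The operator $L+V$ is self-adjoint, so $\int_\R{\rm Im}\,((L+V-z-\ii t)^{-1}\bff,\bff)\,dz=\pi\|\bff\|_{L^2}^2$ for every $t>0$. Fatou's lemma and the substitution $z=\omega^2$ yield
\begin{equation}\label{c3}
\int_0^\infty\omega^2\|\mathcal F_\omega\bff\|_{L^2(\Sd)}^2\,d\omega\lesssim\|\bff\|_{L^2}^2 .
\end{equation}

Let $\chi_R=\chi_1(\cdot/R)$, where $\chi_1\in C_0^\infty(B_2)$ equals one on $B_1$. Put $\bff_\omega=(L-\omega^2)(\chi_R\bu^{inc})=[L,\chi_R]\bu^{inc}$. Then $\bu^{sc}+\chi_R\bu^{inc}$ is the radiating solution with source $\bff_\omega$, so $\bu_\alpha^\infty=\mathcal F_\omega\bff_\omega$. For $\omega\ge1/R$ we have
\[
\|\bff_\omega\|_{L^2}+R^{-1}\|\partial_\omega\bff_\omega\|_{L^2}\lesssim\omega R^{\frac d2-1}.
\]
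Let $J=[\omega_0,\omega_0+1/R]$ with $\omega_0\ge1/R$. For $\omega\in J$,
\[
\|\mathcal F_\omega\bff_\omega\|\le\|\mathcal F_\omega\bff_{\omega_0}\|+\int_J\|\mathcal F_\omega\partial_t\bff_t\|\,dt .
\]
Minkowski's inequality and \eqref{c3} give $\int_J\|\mathcal F_\omega\bff_\omega\|^2d\omega\lesssim R^{d-2}$. At most $2QR$ such intervals cover $[Q,2Q]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Fatou's lemma, the bound of Lemma \ref{lem:energy} passes to the limiting far-field pattern when $Q$ is large. Since $m+3-d\le0$, a second use of Fatou's lemma gives
\[
\int_{\Sd}\liminf_{Q\to\infty}\mathcal M_Q(\hat x,\theta,0)\,d\hat x\le CR^{d-1}\lim_{Q\to\infty}Q^{m+3-d}.
\]
If $m<d-3$, the right-hand side is zero. The main term of \eqref{a6} at $\tau=0$ is positive for almost every $\hat x$, so (i) follows. If $m=d-3$ and the convergence holds for almost every $\hat x$, then
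\[
|b_\alpha|^2\int\phi\,dx\int_{\Sd}|\Pi_\alpha(\hat x)\ba|^2|\zeta|^{3-d}\,d\hat x\le CR^{d-1}.
\]
The integral over $\Sd$ is positive, and by rotation invariance it does not depend on $\theta$ or $\ba$. This proves (ii).
\end{proof}

\section{Conclusion}

For every $d\ge2$ and $m>d-3$, multiple scattering is of lower order away from the forward direction, and one realization of the far-field data determines the order and the microlocal strength of the potential. This extends the theorem of \cite{LLW} and answers the two-dimensional question raised there. Conservation of energy shows that the formula for general directions holds in no larger range of $m$.

Theorem \ref{thm2} leaves two cases undecided: the exact backscattering direction when $m\le d-3$, and weak potentials when $m=d-3$. At $m=d-3$ we expect the high frequency limit to be governed by a radiative transfer equation and to depend nonlinearly on $\phi$. We have not proved this.

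\appendix

\section{Appendix}

We prove Lemma \ref{lem:moment}. Fix $n$, and write $k=\Lambda_j$. Take $\iota\in(0,\frac12)$ so small that $m':=m-2\iota>d-3$, and also $m'>d-2$ if $m>d-2$. Then $m'<d-2$ precisely when the counterterm \eqref{a4} is present. Put
\[
\delta'=\min\Big\{1,\frac{m'-d+3}2\Big\}\ge\delta-\iota,\qquad\text{so that}\qquad3-2\delta'=\max\{1,d-m'\}.
\]
The first lemma controls the singularities on the spheres $|\xi|=\kappa_\alpha$.

\begin{lemma}\label{lem:cube}
Let $W$ be as in \eqref{b5}. For $y\in\mathbb Z^d$ and $\Box_y=k(y+[0,1)^d)$,
\[
\sup_{\xi\in\R^d}\int_{\Box_y}\jb p^{-m'}W(\xi\pm p)\,dp\lesssim k^{3-2\delta'}(\log k)^2\jb y^{-m'}.
\]
\end{lemma}

\begin{proof}
On a ball of radius $r$, $1\le r\lesssim k$, the function $|\xi\pm p|$ ranges over an interval of length at most $2r$. Its level sets meet the ball in area $O(r^{d-1})$. Hence the integral of $W(\xi\pm p)$ over the ball is $O(kr^{d-1}\log k)$. For large $|y|$ we take $r\sim k$ and get the bound $k^{d-m'}\jb y^{-m'}\log k$. For bounded $y$, a dyadic decomposition in $\jb p$ gives
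\[
k\log k\sum_{1\le2^i\lesssim k}2^{i(d-1-m')}\lesssim k^{\max\{1,d-m'\}}(\log k)^2.\qedhere
\]
\end{proof}

The second lemma concerns the only contraction that needs renormalization.

\begin{lemma}\label{lem:gate}
The operator $\Sigma=\E[\rho_\ve\cG_j\rho_\ve]-C_\ve\phi$ satisfies
\[
|\mathsf D\Sigma(\xi+q,\xi)|\lesssim k^{1-2\delta'}(\log k)^2\jb{\xi/k}\jb q^{-N}.
\]
\end{lemma}

\begin{proof}
Put $K_\ve(p,p')=\hat\varphi(\ve p)\hat\varphi(\ve p')K(p,p')$. Then
\[
\Sigma(\xi+q,\xi)=(2\pi)^{-d}\int K_\ve(p,q-p)g_j(\xi+p)\,dp-C_\ve\hat\phi(q)I .
\]
We have $\ve\partial_\ve\hat\varphi(\ve p)=\psi(\ve p)$ for a Schwartz function $\psi$ with $\psi(0)=0$. Hence
\begin{equation}\label{e1}
|\ve^{1-\iota}\partial_\ve\hat\varphi(\ve p)|\lesssim|p|^\iota .
\end{equation}
By \eqref{b1}, both $K_\ve(p,q-p)$ and $\ve^{1-\iota}\partial_\ve K_\ve(p,q-p)$ are $O(\jb p^{-m'}\jb q^{-N})$. By \eqref{b5} and Lemma \ref{lem:cube}, for $l=0,1$,
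\begin{equation}\label{e2}
\int_{\Box_y}\jb p^{-m'}|\partial_\omega^lg_j(\xi+p)|\,dp\lesssim k^{1-2\delta'}(\log k)^2\,w_y,\qquad w_y=\jb y^{-m'}\jb{y+\xi/k}^{-2}.
\end{equation}
If $m'\ge0$, then $w_y\le\jb y^{-m'-2}+\jb{y+\xi/k}^{-m'-2}$. For $m'>d-2$ this gives $\sum_yw_y\lesssim1$, and the lemma follows since $C_\ve=0$.

Now let $m'<d-2$, so that $d-2-m'=1-2\delta'\in(0,1)$. Put $g_*(p)=L(p)^{-1}\mathbf 1_{\{|p|>1\}}$. The spherical mean of $|p|^2L(p)^{-1}$ is $d^{-1}(c_{\rm p}^2+(d-1)c_{\rm s}^2)I$. By \eqref{a4}, therefore,
\begin{align*}
(2\pi)^d\Sigma(\xi+q,\xi)&=\int K_\ve(p,q-p)\big[g_j(\xi+p)-g_*(p)\big]dp\\
&\quad+\int\big[K_\ve(p,q-p)-\hat\varphi(\ve p)^2\hat\phi(q)|p|^{-m}\big]g_*(p)\,dp .
\end{align*}
For Schwartz functions $\psi_1,\psi_2$ we have
\[
\big|\psi_1(\ve p)\big[\psi_2(\ve(p-q))-\psi_2(\ve p)\big]\big|\lesssim\ve|q|\jb{\ve p}^{-1}\le\ve^\iota|q||p|^{\iota-1}.
\]
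Together with \eqref{b2}, \eqref{e1} and the evenness of $\hat\varphi$, this shows that the bracket in the second integral is $O(|p|^{-m'-1}\jb q^{-N})$ for $|p|>1$. The same holds after applying $\ve^{1-\iota}\partial_\ve$. Since $m'+3>d$, the second integral contributes $O(\jb q^{-N})$.

For the first integral it remains to bound $\int\jb p^{-m'}|\partial_\omega^l(g_j(\xi+p)-g_*(p))|\,dp$. Put $r=\jb{\xi/k}$. For $|p|\ge4kr$, \eqref{b6} and the mean value theorem give $|\partial_\omega^l(g_j(\xi+p)-g_*(p))|\lesssim kr|p|^{-3}$. This region contributes $O((kr)^{1-2\delta'})$, and so does the term $g_*$ on $|p|<4kr$. For the term $g_j$ on $|p|<4kr$ we use \eqref{e2}. The sum of $w_y$ over $|y|\lesssim r$ is $O(r^{d-2-m'})$ if $m'\ge0$. If $m'<0$, then $d=2$ and $m'>-1$, and the sum is $O(r^{-m'}\log(2r))$. In both cases it is $O(r)$, which completes the proof.
\end{proof}

A \emph{diagram} $\Gamma$ is a graph of the following kind. It has one or two disjoint paths, called rows, whose edges are called propagators. Every vertex lies on a row and is either \emph{simple} or a \emph{gate}. The simple vertices are matched in pairs by further edges, called links. No link joins two neighbors in a row. Each row has a distinguished vertex, its root, and each propagator is \emph{assigned} to its endpoint farther from the root. We give the edges the exponents
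\[
\gamma_e=\begin{cases}m'&\text{for a link},\\2&\text{for a propagator assigned to a simple vertex},\\1&\text{for a propagator assigned to a gate}.\end{cases}
\]
Orient the edges arbitrarily. A \emph{circulation} is a family $y_e\in\mathbb Z^d$, indexed by the edges, with zero net flow at every vertex. The following is a case of the power counting theorem \cite{W,He}, and we include its proof.

\begin{lemma}\label{lem:power}
For every diagram, the sum of $\prod_e\jb{y_e}^{-\gamma_e}$ over all circulations is finite.
\end{lemma}

\begin{proof}
For a set $\Gamma'$ of edges, let ${\rm rk}\,\Gamma'$ be its number of independent cycles, and put $\deg\Gamma'=d\,{\rm rk}\,\Gamma'-\sum_{e\in\Gamma'}\gamma_e$. We claim that $\deg\Gamma'<0$ if $\Gamma'$ is nonempty and has no bridge.

By additivity we may assume that $\Gamma'$ is connected. Suppose that it has $\ell$ links, and that its propagators divide its vertices into $s\ge1$ runs of consecutive vertices. Then ${\rm rk}\,\Gamma'=\ell-s+1\ge1$. Give weight $2$ to a simple vertex and weight $1$ to a gate. The vertices of $\Gamma'$ have total weight $4\ell+x$, where $x\ge0$ is the weight of those that are not ends of its links. In each run, every vertex except the one nearest the root has its assigned propagator in the run. So the exponents of the propagators of $\Gamma'$ add up to at least $4\ell+x-2s$. Since $d\ge2$ and $d-m'<3$,
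\[
\deg\Gamma'\le(d-m'-4)\ell+2-(d-2)(s-1)-x<2-\ell-x .
\]
This proves the claim if $\ell\ge2$. If $\ell=1$, then $s=1$. The ends of the link are not neighbors, so a further vertex lies between them and $x\ge1$. The claim follows.

Now fix integers $n_e\ge0$, and consider the circulations with $2^{n_e}\le\jb{y_e}<2^{n_e+1}$ for all $e$. Assume that there is at least one, and let $\Gamma_i=\{e:n_e\ge i\}$. Scan the edges in order of decreasing $n_e$, and reject an edge if it closes a cycle with those already kept. A circulation is determined by its values on the rejected edges, and exactly ${\rm rk}\,\Gamma_i$ of these lie in $\Gamma_i$. The circulations considered thus contribute at most $C\prod_{i\ge1}2^{\deg\Gamma_i}$.

If $e$ is a bridge of $\Gamma_i$, conservation of flow expresses $y_e$ as a signed sum of values on edges outside $\Gamma_i$. Then $i\le n_e\le i+C$. Hence $\Gamma_i$ has a bridge for only a bounded number of indices $i$. By the claim, the contribution is $O(2^{-c\max_en_e})$ for some $c>0$. This is summable over $(n_e)$.
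\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
\emph{Step 1: expansion in diagrams.} By \eqref{b7}, $(-1)^{n-1}T_n^j$ is the sum of all words obtained from $\rho_\ve\cG_j\rho_\ve\cdots\cG_j\rho_\ve$, with $n$ factors $\rho_\ve$, by replacing some disjoint blocks $\rho_\ve\cG_j\rho_\ve$ with $-C_\ve\phi$. Consider one matrix entry of the kernel, multiply it by its conjugate, and apply Wick's formula. All integrals converge absolutely since $\ve>0$.

The resulting terms are indexed by a pairing of two rows of $n$ positions, together with a subset of those pairs that consist of neighbors in a row. This subset marks the counterterms. Summing over the subsets replaces each pair of neighbors by the kernel of $\Sigma$. We merge each such pair into one vertex, a gate. The other positions are simple vertices and the other pairs are links. Apart from the choice of roots, each pairing has become a diagram. To include $\mathsf D$, we use independent parameters $(\ve,\omega)$ in the two rows, apply $\mathsf D$ in each row, and then set the parameters equal. The number of terms depends only on $n$ and $d$.

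Momentum enters the first row as $\eta$, changes at each vertex by a \emph{transfer}, and leaves as $\xi$. Since $\overline{\hat\rho(p)}=\hat\rho(-p)$, the second row has the same form, from $-\eta$ to $-\xi$, with symbol $\overline{g_j(-\,\cdot)}$. For a link $e$ we write the transfers at its ends as $p_e$ and $q_e-p_e$. For a gate $e$ we write its transfer as $q_e$. Let $\bq=(q_e)$ and $w=\xi-\eta$. With or without derivatives, the factors obey the following bounds:
\begin{itemize}
\item a link is $O(\jb{p_e}^{-m'}\jb{q_e}^{-N})$, by \eqref{b1} and at most two uses of \eqref{e1};
\item a propagator with momentum $p$ is $O(k^{-2}\jb{p/k}^{-2}W(p))$, by \eqref{b5};
\item a gate is $O(k^{1-2\delta'}(\log k)^2\jb{p/k}\jb{q_e}^{-N})$, by Lemma \ref{lem:gate}, where $p$ may be the momentum on either side of it.
\end{itemize}

\emph{Step 2: some link joins the two rows.} For each such crossing link, let $p_e$ be the transfer in the first row. Conservation of momentum in the two rows says that
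\[
\sum_eq_e=0,\qquad\sum_{e\ {\rm crossing}}p_e=w-\sum_{e\ {\rm within\ row}\ 1}q_e .
\]
We split the domain according to which crossing link $e_*$ has the largest $|p_e|$. There $\jb w\lesssim\jb{\bq}\jb{p_{e_*}}$, and hence
\begin{equation}\label{e3}
\jb{p_{e_*}}^{-m'}\lesssim k^{-m'}\jb{p_{e_*}/k}^{-m'}(\Theta\jb{\bq})^{|m'|}.
\end{equation}
We insert this bound and then drop the restriction on the domain. Take the ends of $e_*$ as the roots, and call the other links free. If there are $f$ free links and $b$ gates, then $f+b=n-1$, and there are $2f+b$ propagators. As integration variables we use $\bq$, subject to $\sum q_e=0$, and the $p_e$ of the free links.

Fix $\bq$, and restrict each free $p_e$ to a cube $\Box_{y_e}$. The propagators and $e_*$ form a spanning tree, so the $y_e$ extend uniquely to a circulation. With consistent orientations, the momentum on any edge $e$ is $ky_e+O(kH\jb{\bq})$. Combine the factor $\jb{p/k}$ of each gate with the factor $\jb{p/k}^{-2}$ of its assigned propagator. By Peetre's inequality, the product of the weights $\jb{\cdot/k}$ along the tree is at most
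\begin{equation}\label{e4}
C(H\jb{\bq})^{4(n-1)+|m'|}\prod_{e\ {\rm in\ the\ tree}}\jb{y_e}^{-\gamma_e}.
\end{equation}

It remains to integrate the factors $W$ against $\prod_{e\ {\rm free}}\jb{p_e}^{-m'}$ over the cubes. Removing the roots leaves at most four segments of the rows. List their vertices one segment after another, going in each segment from the outer end toward the root. The momentum of the propagator assigned to a vertex $v$ is an external momentum plus a signed sum of transfers. These are the transfer at $v$ and those at the earlier vertices of its segment. Suppose that $v$ is the end of a free link $e$ that comes first in the list. Then this momentum is $\pm p_e$ plus a vector that depends only on $\xi,\eta,\bq$ and on the $p_{e'}$ of links with an end listed before $v$.

We keep $W$ on these $f$ propagators and use $W\le3k$ on the other $f+b$. We then integrate the variables $p_e$ in the reverse order of their first ends. At each stage only one remaining factor $W$ depends on the variable being integrated. Lemma \ref{lem:cube} therefore bounds the integral by
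\begin{equation}\label{e5}
Ck^{f+b}\big(k^{3-2\delta'}(\log k)^2\big)^f\prod_{e\ {\rm free}}\jb{y_e}^{-m'}.
\end{equation}

The powers of $k$ from \eqref{e3}, the propagators, the gates and \eqref{e5} add up to
\[
-m'-2(2f+b)+(1-2\delta')b+(f+b)+(3-2\delta')f=-m'-2(n-1)\delta'.
\]
The sum over the cubes of the products in \eqref{e4} and \eqref{e5} is finite by Lemma \ref{lem:power}. The integral in $\bq$ converges because of the factors $\jb{q_e}^{-N}$. So the diagram is bounded by
\begin{equation}\label{e6}
Ck^{-m'-2(n-1)\delta'}(\log k)^{2n}\,\Theta^{|m'|}H^{4(n-1)+|m'|}.
\end{equation}

\emph{Step 3: no link joins the two rows.} The term is then a product of two one-row integrals. In each row take the last vertex as the root, and regard all links as free. Now $f+b=n/2$, the propagators form a spanning tree, and $\sum q_e=\pm w$.

We repeat the argument of Step 2. The root is a gate or the second end of a link, and it has no assigned propagator. So one factor $k^{-2}\cdot k$ is absent. If the root is a gate, its weight $\jb{p/k}$ is $O(H\jb{\bq})$. The integral in $\bq$ is now $O(\jb w^{-N})$. Each row is thus bounded by
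\begin{equation}\label{e7}
Ck^{1-n\delta'}(\log k)^{n}H^{2n}\jb w^{-1-\frac{m'}2}\le Ck^{-\frac{m'}2-n\delta'}(\log k)^{n}H^{2n}\Theta^{1+\frac{m'}2},
\end{equation}
where we used $\jb w^{-1}\le\Theta/k$ and $1+m'/2>0$.

Finally, $-\frac{m'}2-(n-1)\delta'\le-\frac m2-(n-1)\delta+n\iota$ and $|m'|\le|m|+1$. If $n\iota<\vs$, then \eqref{e6} and \eqref{e7} imply \eqref{b8}.
\end{proof}

\end{document}
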